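\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{introteo}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{Def}{Definition}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Finite Fundamental Groups]{Smooth $n$-Folds in $\PP^{2n}$ with Finite
Nontrivial Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth $n$-fold in $\PP^{2n}$, the first case not covered by the
Barth--Larsen theorem. It is proved that for every $n\ge 2$ the group
$\pi_1(X)$ can be finite and nontrivial. The group obtained has order two, and
the construction is shown to yield no larger cyclic group.
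\end{abstract}
\maketitle

\section{Introduction}

A smooth $n$-dimensional subvariety of $\PP^N$ is simply connected as soon as
$N\le 2n-1$, by a theorem of Barth and Larsen \cite{BL} (see also \cite{Ha},
\cite{FL}). For $N\ge 2n+1$ there is no restriction at all: every smooth
projective $n$-fold embeds in $\PP^{2n+1}$, and for $n\ge 2$ Serre \cite{Se}
realized every finite group as the fundamental group of such an $n$-fold.
This paper concerns the remaining value $N=2n$.

Surfaces in $\PP^4$ with nontrivial fundamental group include the abelian
surfaces of Horrocks and Mumford \cite{HM} and certain blown up Enriques
surfaces \cite{DES}, whose fundamental group is $\ZZ/2$. For $n\ge 3$ the
standard examples are the elliptic scrolls of degree $2n+1$ (see \cite{IT})
and their inverse images under finite self-maps of $\PP^{2n}$. They are all
irregular. Ottem \cite{Ot} used Serre's varieties to obtain subvarieties which
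satisfy the Lefschetz theorem over $\QQ$ but not over $\ZZ$. These are
embedded by general projection, so their codimension exceeds their dimension.
We have found in the literature no example, for any $n\ge 3$, of a smooth
$n$-fold in $\PP^{2n}$ which is regular and not simply connected. We show that
such $n$-folds exist in every dimension. We do not solve the wider problem of
listing the finite groups that occur: whether one of order greater than two
does is left open.

The construction combines two classical ideas. The first goes back to Hopf
\cite{Ho}: a polynomial of degree $n$ is determined up to sign by its square,
which has only $2n+1$ coefficients. Projectively this is the isomorphic
projection of the quadratic Veronese variety to $\PP^{2n}$ (see \cite{Za}).
The second is that the inverse image of a subvariety under a finite map to
projective space may acquire a central cyclic subgroup in its fundamental
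group, a phenomenon studied by Fulton and Lazarsfeld \cite{FL} and by Sommese
and Van de Ven \cite{SV}. We therefore take a polynomial in one variable whose
coefficients are general forms of even degree, and let $X$ be the locus where
it is a square. The two square roots form an \'etale double cover of $X$. This
cover is a complete intersection in a cone, so its low homotopy groups can be
computed.

Section 2 fixes the notation, recalls the theorems that are needed and sets up
the construction for a cyclic group of any order $m$. Section 3 carries it out
for $m=2$. Section 4 shows that it cannot be carried out for $m\ge 3$. Nothing
in Section 3 is special to projective space, and the outcome is the following.

\begin{introteo}\label{main}
Let $M$ be a smooth projective variety of dimension $2n\ge 4$ and let $L$ be a
very ample line bundle on $M$. There is a smooth connected subvariety
$X\subset M$ of dimension $n$, with ample normal bundle and with
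$L^nX=4^nL^{2n}$, such that:
\begin{itemize}
\item[(a)] $\pi_1(X)\cong\pi_1(M)\times\ZZ/2$;
\item[(b)] $H^i(M,\QQ)\to H^i(X,\QQ)$ is bijective for $i<n$ and injective for
$i=n$;
\item[(c)] $X$ is not the zero set of a section of an ample vector bundle of
rank at most $2n-2$ on $M$.
\end{itemize}
In particular, for all $n\ge 2$ and $k\ge 1$ there is a smooth $n$-fold of
degree $(4k)^n$ in $\PP^{2n}$ with fundamental group $\ZZ/2$.
\end{introteo}

For instance, $n=3$ and $k=1$ give a smooth threefold of degree $64$ in
$\PP^6$ with $K_X=\OO_X(3)$ and $\mathrm{Pic}(X)\cong\ZZ\oplus\ZZ/2$.

\section{General Results and Preliminaries}

\subsection{Notation}
We work over $\CC$, and topological terms refer to the classical topology. A
vector bundle and its total space are denoted by the same letter. We write:
\begin{enumerate}
\item[ ] $E^\circ$ for the complement of the zero section in a vector bundle
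$E$,
\item[ ] $K_X$ for the canonical bundle of a smooth variety $X$,
\item[ ] $N_X$ for the normal bundle of a smooth subvariety $X\subset M$,
\item[ ] $L^nX$ for the degree of an $n$-dimensional subvariety $X$ with
respect to $L$,
\item[ ] $\mu_m$ for the group of $m$-th roots of unity,
\item[ ] $E\mu_m\to B\mu_m$ for its universal principal bundle.
\end{enumerate}
A continuous map is \emph{$n$-connected} if it is bijective on $\pi_i$ for
$i<n$ and surjective on $\pi_n$. With any constant coefficients, such a map is
bijective on $H^i$ for $i<n$ and injective on $H^n$.

\subsection{General Results}

\begin{Thm}[Barth--Larsen \cite{BL}]\label{bl}
A smooth connected $n$-dimensional closed subvariety of $\PP^N$ is simply
connected if $N\le 2n-1$.
\end{Thm}

\begin{Thm}[Goresky--MacPherson {\cite[Part II, Chapter 1]{GM}}; see also
{\cite[\S 9]{FL}}]\label{gm}
Let $U$ be a smooth connected quasi-projective variety and let
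$\nu:U\to\PP^R$ be a morphism with finite fibres. Let $\Lambda\subset\PP^R$ be
a linear subspace of codimension $c$, and let $\Lambda_\delta$ be its
$\delta$-neighbourhood in the Fubini--Study metric. For all sufficiently small
$\delta>0$ the inclusion $\nu^{-1}(\Lambda_\delta)\subset U$ is
$(\dim U-c)$-connected.
\end{Thm}

The next statement is the form of Sommese's Lefschetz theorem established in
the proof of \cite[Theorem 7.1.1]{La}.

\begin{Thm}[Sommese, Lazarsfeld]\label{som}
Let $M$ be a smooth projective variety of dimension $N$ and let $Z$ be the
zero set of a section of an ample vector bundle of rank $r$. Then
$M\setminus Z$ has the homotopy type of a CW complex of dimension at most
$N+r-1$. Hence, by duality, $H^i(M,Z;\ZZ/2)=0$ for $i\le N-r$.
\end{Thm}

\begin{rem}\label{self}
If $X\subset\PP^{2n}$ is smooth of dimension $n$ and degree $d$, the
self-intersection formula \cite[Corollary 6.3]{Fu} reads
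\begin{equation}\label{selfint}
\deg c_n(N_X)=d^2.
\end{equation}
This relation is the source of the restriction found in Section 4.
\end{rem}

\subsection{Preliminaries}

\begin{Lem}\label{lef}
Let $C\subset\PP^s$ be an irreducible projective variety and let $U\subset C$
be a smooth open subset. Let $Y$ be the common zero set on $C$ of $c$ forms of
positive degree, with $c<\dim C$. If $Y$ is a submanifold of $U$, then the
inclusion $Y\subset U$ is $(\dim C-c)$-connected.
\end{Lem}
\begin{proof}
Put $e=\dim C-c$. The set $Y$ is not empty. After raising the forms to
suitable powers we may assume that they have the same degree. If $\nu$ is the
corresponding Veronese embedding, then $Y=C\cap\nu^{-1}(\Lambda)$ for a linear
subspace $\Lambda$ of codimension at most $c$. Since $C$ is compact, the sets
$W_\delta=C\cap\nu^{-1}(\Lambda_\delta)$ form a basis of neighbourhoods of $Y$
in $C$.

Let $T$ be a tubular neighbourhood of $Y$ in $U$. Choose $\delta$ so small
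that $W_\delta\subset T$ and that Theorem \ref{gm} applies. In the chain
$$Y\subset W_\delta\subset T\subset U$$
the inclusion $Y\subset T$ is a homotopy equivalence, and $W_\delta\subset U$
is $e$-connected. Hence $\pi_i(Y)=\pi_i(T)\to\pi_i(U)$ is surjective for
$i\le e$. Moreover $\pi_i(Y)\to\pi_i(W_\delta)$ is injective for all $i$, so
$\pi_i(Y)\to\pi_i(U)$ is injective for $i<e$.
\end{proof}

\begin{Def}
Let $n\ge 1$ and $m\ge 2$. Let
$$\varphi=(\varphi_0,\dots,\varphi_{2n}):\CC^{n+1}\to\CC^{2n+1}$$
be given by forms whose degrees $a_0,\dots,a_{2n}$ are positive multiples of
$m$. We call $\varphi$ \emph{$m$-separating} if:
\begin{itemize}
\item[i)] $\varphi(f)=\varphi(g)$ only when $g\in\mu_m f$;
\item[ii)] the differential of $\varphi$ is injective at every $f\ne 0$.
\end{itemize}
\end{Def}

\begin{Lem}\label{emb}
An $m$-separating map induces a closed embedding of the smooth variety
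$(\CC^{n+1}\setminus 0)/\mu_m$ in $\CC^{2n+1}\setminus 0$.
\end{Lem}
\begin{proof}
By i) the forms $\varphi_i$ vanish simultaneously only at the origin, so
$\varphi$ is finite. The induced map is therefore proper. It is injective by
i), and it is an immersion by ii), since $\mu_m$ acts freely.
\end{proof}

The following Proposition turns an $m$-separating map into a subvariety of
half dimension.

\begin{Prop}\label{constr}
Let $\varphi$ be $m$-separating, of degrees $a_0,\dots,a_{2n}$. Let
$M\subset\PP^s$ be a smooth projective variety of dimension $2n$, and put
$L=\OO_M(1)$. For $i=0,\dots,2n$ let $F_i$ be a general form of degree $a_i$
on $\PP^s$, and let
$$X=\{[x]\in M \mid (F_0(x),\dots,F_{2n}(x))\in\varphi(\CC^{n+1})\}.$$
Then:
\begin{itemize}
\item[i)] $X$ is a smooth connected closed subvariety of dimension $n$;
\item[ii)] $L^nX=\frac{1}{m}\,a_0\cdots a_{2n}\,L^{2n}$;
\item[iii)] there is an $n$-connected map $X\to M\times B\mu_m$ whose first
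component is the inclusion;
\item[iv)] there are a line bundle $\eta$ of order $m$ on $X$ and an exact
sequence
\begin{equation}\label{normal}
0\to (L_{|X}\otimes\eta)^{\oplus (n+1)}\to
\bigoplus_{i=0}^{2n}L_{|X}^{\otimes a_i}\to N_X\to 0.
\end{equation}
\end{itemize}
\end{Prop}
\begin{proof}
Consider the vector bundles $U=L^{\oplus(n+1)}$ and
$V=\bigoplus_i L^{\otimes a_i}$ on $M$. As $\varphi_i$ is homogeneous of
degree $a_i$, the map $\varphi$ defines a morphism $\Phi:U\to V$ over $M$. By
Lemma \ref{emb}, $\Sigma=\Phi(U^\circ)$ is a closed subvariety of $V^\circ$ of
codimension $n$, smooth over $M$, and $U^\circ\to\Sigma$ is a principal
$\mu_m$-bundle. The forms $F_i$ give a section $F$ of $V$. The proof rests on
two claims.

\begin{claim}
The section $F$ has no zeros and is transversal to $\Sigma$.
\end{claim}
\begin{proof}
Let $B$ be the vector space of all tuples $(F_0,\dots,F_{2n})$. The evaluation
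map $B\times M\to V$ is a surjection of vector bundles, hence a smooth
morphism. The inverse image of the zero section has dimension
$\dim B+2n-(2n+1)<\dim B$, so it does not dominate $B$. The inverse image of
$\Sigma$ is smooth of codimension $n$. By generic smoothness its general fibre
over $B$, which is the scheme $F^{-1}(\Sigma)$, is empty or smooth of pure
dimension $n$. This is the asserted transversality.
\end{proof}

Thus $X=F^{-1}(\Sigma)$ is closed in $M$, and it is empty or smooth of pure
dimension $n$. Let
$$Y=\Phi^{-1}(F(M))=X\times_\Sigma U^\circ .$$
It is a smooth subscheme of $U$, and $p:Y\to X$ is a principal $\mu_m$-bundle.

\begin{claim}
The projection $Y\to M$ is $n$-connected, and the degree of $p^*L$ on $Y$ is
$a_0\cdots a_{2n}L^{2n}$.
\end{claim}
\begin{proof}
Take coordinates $[x:f]$ on $\PP^{s+n+1}$, with $x\in\CC^{s+1}$ and
$f\in\CC^{n+1}$. Let $C$ be the cone over $M$ with vertex $\{x=0\}$. It has
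dimension $3n+1$ and degree $L^{2n}$. The complement of the vertex in $C$ is
the total space $U$, and $\OO_C(1)$ restricts there to the pull-back of $L$.
The scheme $Y$ is defined in $U$ by the $2n+1$ homogeneous equations
\begin{equation}\label{cover}
F_i(x)=\varphi_i(f),\qquad i=0,\dots,2n.
\end{equation}
They have no solution on the vertex, because $\varphi(f)=0$ forces $f=0$. So
$Y$ is the whole subscheme of $C$ defined by (\ref{cover}). By Lemma
\ref{lef} the inclusion $Y\subset U$ is $n$-connected, and $U\to M$ is a
homotopy equivalence. The degree is given by B\'ezout's theorem.
\end{proof}

By Claim 2, $Y$ is nonempty and connected. This gives i), and ii) follows
because $p$ has degree $m$.

Let $\kappa:X\to B\mu_m$ classify $p$ and let $\iota$ be the inclusion of $X$.
The base change of $(\iota,\kappa):X\to M\times B\mu_m$ to the covering space
$M\times E\mu_m$ is a map $Y\to M\times E\mu_m$ whose first component is the
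projection. It is $n$-connected by Claim 2, as $E\mu_m$ is contractible. The
two maps have the same homotopy fibre, which proves iii).

By transversality $N_X$ is the pull-back under $F$ of the normal bundle of
$\Sigma$ in $V$. Since $\Sigma$ is smooth over $M$, this normal bundle is
$T_{V/M}/T_{\Sigma/M}$. The pull-back of $T_{V/M}$ to $X$ is $V_{|X}$. The
pull-back of $T_{\Sigma/M}$ to $Y$ is identified by $d\Phi$ with
$p^*L^{\oplus(n+1)}$, with the natural action of $\mu_m$ multiplied by the
standard character. It therefore descends to
$(L_{|X}\otimes\eta)^{\oplus(n+1)}$, where $\eta$ is the line bundle
associated with $p$ and a faithful character of $\mu_m$. As $Y$ is connected
and projective, $\eta$ has order exactly $m$. This proves iv).
\end{proof}

\section{Order 2}

Identify $\CC^{n+1}$ and $\CC^{2n+1}$ with the spaces of polynomials in $t$ of
degree at most $n$ and at most $2n$ respectively.

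\begin{Lem}\label{square}
The map $\varphi(f)=f^2$ is $2$-separating, with $a_0=\dots=a_{2n}=2$.
\end{Lem}
\begin{proof}
The coefficients of $f^2$ are quadratic forms in those of $f$. The ring
$\CC[t]$ is a domain, so $f^2=g^2$ implies $g=\pm f$. For the same reason the
differential $h\mapsto 2fh$ is injective when $f\ne 0$.
\end{proof}

With this choice the subvariety of Proposition \ref{constr} is
\begin{equation}\label{X}
X=\Big\{[x]\in M \ \Big|\ \sum_{i=0}^{2n}F_i(x)\,t^i
\ \text{is a square in}\ \CC[t]\Big\},
\end{equation}
where the $F_i$ are general quadrics in the embedding of $M$ given by $L$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{constr}, $X$ is smooth and connected of dimension $n$, and
$L^nX=\frac12\,2^{2n+1}L^{2n}=4^nL^{2n}$. By (\ref{normal}) its normal bundle
is a quotient of a sum of ample line bundles, hence ample.

The map $X\to M\times B\mu_2$ is $n$-connected and $n\ge 2$, which gives (a).
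The space $B\mu_2=\mathbb{RP}^\infty$ has the rational cohomology of a point,
which gives (b).

By (a), the restriction $H^1(M,\ZZ/2)\to H^1(X,\ZZ/2)$ is not surjective.
Hence $H^2(M,X;\ZZ/2)\ne 0$. If $X$ is the zero set of a section of an ample
bundle of rank $r$, Theorem \ref{som} gives $2>2n-r$. This is (c).

For the last assertion take $M=\PP^{2n}$ and $L=\OO(k)$. Then
$k^n\deg X=4^nk^{2n}$.
\end{proof}

In projective space the invariants of $X$ can be listed explicitly.

\begin{Cor}
Let $n\ge 2$, and let $X\subset\PP^{2n}$ be defined by (\ref{X}) with general
forms $F_i$ of degree $2k$. Then:
\begin{itemize}
\item[i)] $X$ is regular, and no embedding of $X$ in $\PP^{2n-1}$ exists;
\item[ii)] for $i<n$, the group $H^i(X,\ZZ)$ is zero if $i$ is odd, and is
$\ZZ\oplus(\ZZ/2)^{i/2}$ if $i$ is even;
\item[iii)] $K_X\cong\OO_X(k(3n+1)-2n-1)\otimes\eta^{\otimes(n+1)}$;
\item[iv)] if $n\ge 3$, then $\mathrm{Pic}(X)\cong\ZZ\oplus\ZZ/2$, with
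generators $\OO_X(1)$ and $\eta$;
\item[v)] at least $2n-1$ hypersurfaces are needed to cut out $X$
set-theoretically.
\end{itemize}
\end{Cor}
\begin{proof}
The group $\pi_1(X)$ is finite and nontrivial, so i) follows from Theorem
\ref{bl}. Statement ii) follows from Proposition \ref{constr} iii) and the
K\"unneth formula for $\PP^{2n}\times\mathbb{RP}^\infty$. Taking determinants
in (\ref{normal}) gives
$\det N_X\cong\OO_X(k(3n+1))\otimes\eta^{\otimes(n+1)}$, and iii) follows by
adjunction. If $n\ge 3$, then $b_1(X)=0$ and $b_2(X)=1$, so
$H^1(X,\OO_X)=H^2(X,\OO_X)=0$. Therefore
$\mathrm{Pic}(X)=H^2(X,\ZZ)=H^2(\PP^{2n}\times\mathbb{RP}^\infty,\ZZ)$, which
gives iv). Statement v) is Theorem \ref{main} (c) for sums of line bundles.
\end{proof}

\begin{rem}
Let $n=2$ and $k=1$. The double cover (\ref{cover}) is an intersection of five
quadrics in $\PP^7$, with $\chi(\OO_Y)=32$. So $X\subset\PP^4$ has $d=16$,
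$HK_X=32$, $K_X^2=64$ and $\chi(\OO_X)=16$, where $H$ is the hyperplane class.
These values satisfy the double point formula
$d^2=10d+5HK_X+2K_X^2-12\chi(\OO_X)$.
\end{rem}

\section{Order $m$}

By Proposition \ref{constr}, an $m$-separating map with $n\ge 2$ would give a
smooth $n$-fold in $\PP^{2n}$ with fundamental group $\ZZ/m$. The degrees
$a_i$ may be any multiples of $m$. We show that this freedom does not help.

\begin{Lem}\label{coeff}
Let $a_0,\dots,a_{2n}$ be integers. The coefficient $\gamma$ of $h^n$ in the
power series $\prod_i(1+a_ih)/(1+h)^{n+1}$ is
$$\gamma=\sum_{|J|\le n}\ \prod_{i\in J}(a_i-1),$$
where $J$ runs over subsets of $\{0,\dots,2n\}$.
\end{Lem}
\begin{proof}
Substitute $h=z/(1-z)$. Then $1+ah=(1+(a-1)z)/(1-z)$ and $dh=dz/(1-z)^2$, so
$$\gamma=\operatorname*{Res}_{h=0}
\frac{\prod_i(1+a_ih)}{(1+h)^{n+1}h^{n+1}}\,dh
=\operatorname*{Res}_{z=0}
\frac{\prod_i(1+(a_i-1)z)}{(1-z)\,z^{n+1}}\,dz .$$
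The last residue is the sum of the coefficients of $1,z,\dots,z^n$ in the
numerator.
\end{proof}

\begin{Thm}\label{only2}
Let $n\ge 1$ and $m\ge 2$. If $\varphi:\CC^{n+1}\to\CC^{2n+1}$ is
$m$-separating, then $m=2$ and all the forms $\varphi_i$ are quadratic.
\end{Thm}
\begin{proof}
Apply Proposition \ref{constr} to $M=\PP^{2n}$ and $L=\OO(1)$. We obtain a
smooth $n$-fold $X$ of degree $d=a_0\cdots a_{2n}/m$. As $\eta$ is torsion,
(\ref{normal}) gives $\deg c_n(N_X)=\gamma d$, with $\gamma$ as in Lemma
\ref{coeff}. Hence $\gamma=d$ by (\ref{selfint}). Put $p_i=1/a_i$. Dividing by
$a_0\cdots a_{2n}$ we get
\begin{equation}\label{prob}
P(p_0,\dots,p_{2n}):=\sum_{|J|\le n}\ \prod_{i\in J}(1-p_i)
\prod_{i\notin J}p_i=\frac1m .
\end{equation}

Consider $2n+1$ independent events with probabilities $p_i$. Then $P$ is the
probability that at least $n+1$ of them occur. The derivative
$\partial P/\partial p_i$ is the probability that exactly $n$ of the other
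$2n$ occur. So $P$ is strictly increasing in each variable on the open unit
cube. Let $Q(p)=P(p,\dots,p)$. Since $a_i\ge m$, equation (\ref{prob}) gives
\begin{equation}\label{ineq}
\frac1m\le Q\Big(\frac1m\Big),
\end{equation}
with equality only if $a_i=m$ for all $i$.

On the other hand
$$Q'(p)=(2n+1)\binom{2n}{n}p^n(1-p)^n$$
is strictly increasing on $[0,\frac12]$, so $Q$ is strictly convex there. We
have $Q(0)=0$, and $Q(\frac12)=\frac12$ by symmetry. Therefore $Q(p)<p$ for
$0<p<\frac12$. Thus (\ref{ineq}) forces $m=2$. It is then an equality, so all
the $a_i$ equal $2$.
\end{proof}

\begin{rem}
Theorem \ref{only2} limits only the construction of Proposition \ref{constr}.
It does not exclude smooth $n$-folds in $\PP^{2n}$ with other finite
fundamental groups.
\end{rem}

\begin{thebibliography}{DES}

\bibitem[BL]{BL} W. Barth and M. E. Larsen, \emph{On the homotopy groups of
complex projective algebraic manifolds}, Math. Scand. 30 (1972), 88--94.

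\bibitem[DES]{DES} W. Decker, L. Ein and F.-O. Schreyer, \emph{Construction of
surfaces in $\PP_4$}, J. Algebraic Geom. 2 (1993), 185--237.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, second edition,
Springer, 1998.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its
applications in algebraic geometry}, Lecture Notes in Math. 862, Springer,
1981, 26--92.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory},
Springer, 1988.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Varieties of small codimension in
projective space}, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem[Ho]{Ho} H. Hopf, \emph{Systeme symmetrischer Bilinearformen und
euklidische Modelle der projektiven R\"aume}, Vierteljschr. Naturforsch. Ges.
Z\"urich 85 (1940), 165--177.

\bibitem[HM]{HM} G. Horrocks and D. Mumford, \emph{A rank 2 vector bundle on
$\PP^4$ with 15,000 symmetries}, Topology 12 (1973), 63--81.

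\bibitem[IT]{IT} P. Ionescu and M. Toma, \emph{On very ample vector bundles on
curves}, Internat. J. Math. 8 (1997), 633--643.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II},
Springer, 2004.

\bibitem[Ot]{Ot} J. C. Ottem, \emph{Ample subvarieties and $q$-ample line
bundles}, Adv. Math. 229 (2012), 2868--2887.

\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de
Topolog\'{\i}a Algebraica, Mexico City, 1958, 24--53.

\bibitem[SV]{SV} A. J. Sommese and A. Van de Ven, \emph{Homotopy groups of
pullbacks of varieties}, Nagoya Math. J. 102 (1986), 79--90.

\bibitem[Za]{Za} F. L. Zak, \emph{Tangents and Secants of Algebraic
Varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}
\end{document}
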